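\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\newtheorem*{Test}{Test Questions}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\cM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\res}{\upharpoonright}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\CGA}{\mathrm{CGA}}
\newcommand{\CBA}{\mathrm{CBA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Coll}{\mathrm{Coll}}

\title{The Ground Axiom for class forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The class Ground Axiom asserts that the universe is not a class-forcing extension of any proper inner model. Relative to an inaccessible cardinal, it is consistent with Kelley--Morse set theory together with $\neg\CH$, or with any other $\Sigma_2$ assertion forceable over $L$. It is not first-order expressible, even for forcing with a closure point, and neither is the class Bedrock Axiom: one universe of sets can carry two systems of classes, with both axioms true in the first and false in the second. A universe can also have two distinct class bedrocks, one satisfying $\CH$ and the other $\neg\CH$, so Usuba's directedness theorem does not extend to class forcing. These results settle the class-forcing problems posed by Reitz.
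\end{abstract}

\maketitle

\section*{Introduction}

The Ground Axiom ($\GA$) of Hamkins and Reitz says that the universe is not a nontrivial set-forcing extension of an inner model. Reitz \cite{Rei} proved that it is first-order expressible and can be forced over any model. He called a ground satisfying $\GA$ a \emph{bedrock} and asked whether bedrock is unique. Usuba \cite{Usu} showed that it is, by proving that the grounds are downward directed.

All of this concerns set forcing. The forced models of $\GA$ are themselves class-forcing extensions, so they leave open the question behind the axiom: which universes cannot be reached from below by forcing at all? Reitz ends his dissertation by proposing class versions of the Ground and Bedrock Axioms. He asks for first-order equivalents, and suggests that these might exist at least for forcing with a closure point.

Inner models will always be transitive, contain the ordinals and satisfy $\ZFC$. Definability allows parameters.

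\begin{Def}\label{D:ground}
Let $U$ be an inner model of $M$, and let $A\subseteq U$ be such that $\langle U,\in,A\rangle$ satisfies $\ZFC$ in the expanded language. Then $M$ is \emph{generic over} $\langle U,A\rangle$ if $M=U[H]$, where $H$ is a filter on a class partial order $\Q$, both $\Q$ and its atomic forcing relation are definable in $\langle U,\in,A\rangle$, and $H$ meets every dense class definable there.

In a model $\langle M,\cM\rangle$ of class theory, $U$ is a \emph{class ground} if this holds with $U,A,H\in\cM$. The \emph{class Ground Axiom} ($\CGA$) asserts that $M$ is the only class ground.
\end{Def}

In this situation the forcing theorem holds for all formulas, including those with predicates for $U$ and $A$; see \cite{GHHSW}. In Kelley--Morse set theory ($\KM$), where truth predicates exist, $\CGA$ is a single second-order sentence.

The definition is deliberately liberal, and it is the one I use when proving that grounds do not exist. The grounds I produce will be of the strictest kind. Say that $\langle M,\cM\rangle$ is a \emph{full extension} of a model $\langle U,\mathcal U\rangle$ of $\KM$, and that $U$ is a \emph{full ground}, if $M=U[H]$ and $\cM=\mathcal U[H]$ for a $\mathcal U$-generic filter $H$ on a tame forcing in $\mathcal U$. Tame means pretame and preserving Power Set \cite{Fri00}. The results on $\CGA$ therefore hold for any definition lying between these two.

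\begin{Def}
For an inner model $U\in\cM$, let $\cM\res U$ consist of the classes $A\in\cM$ that are \emph{amenable to} $U$, meaning that $A\cap V_\alpha\in U$ for all $\alpha$. A class ground $U$ is a \emph{class bedrock} if $\langle U,\cM\res U\rangle$ satisfies $\CGA$. The \emph{class Bedrock Axiom} ($\CBA$) asserts that there is a class bedrock.
\end{Def}

Clearly $\CGA$ implies both $\GA$ and $\CBA$, and it holds in $L$. Three questions from the theory of set forcing now have natural counterparts.

\begin{Test}\mbox{}
\begin{enumerate}
\item Does $\CGA$ imply $\CH$?
\item Are $\CGA$ and $\CBA$ first-order expressible?
\item Is class bedrock unique?
\end{enumerate}
\end{Test}

All three answers are negative. They are given in Sections \ref{S:CGA}, \ref{S:express} and \ref{S:bedrock}, and all come from one iteration, defined in Section \ref{S:iteration}. Section \ref{S:inner} shows that, when this iteration is carried out over $L$, every proper inner model of the resulting universe lies inside a set-generic extension of $L$. The universe then defines a truth predicate for each such model, with any of the available amenable predicates. By Section \ref{S:truth}, this prevents the model from being a ground.

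The closest earlier results concern non-generic reals. Friedman \cite{Fri94} produced from $0^\#$ a real that does not construct $0^\#$ and is not class generic over $L$. The use of truth predicates against genericity is his idea. Stanley \cite{Sta} produced, over the minimal model, a real that is not class generic over any model omitting it. This gives a model of $\CGA+V\neq L$, but one that satisfies GCH and has no expansion to $\KM$. Hamkins and Reitz \cite{HR} used truth predicates to show that $V$ need not be generic over HOD without an added predicate, while Friedman \cite{Fri12} showed that it is always generic over HOD with one. Antos \cite{Ant} showed that ground model definability fails for class forcing. My analysis of inner models rests on Hamkins's approximation theorem \cite{Ham}, which was applied to $\GA$ in \cite{HRW}.

The method has two limits. Its models of $\CGA$ have only large cardinals compatible with $V=L$, and all the main theorems except Theorem \ref{T:ZFC} assume an inaccessible cardinal.

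If $\kappa$ is inaccessible in a model $R$ of $\ZFC$, I write $\fM(R)$ for the model $\langle V_\kappa^R,V_{\kappa+1}^R\rangle$ of $\KM$. Generic filters are understood in the usual way, for instance over countable models.

\section{Class grounds and truth predicates}\label{S:truth}

The first lemma rules out grounds. Its argument comes from \cite{Fri94} and \cite{HR}.

\begin{Lemma}\label{L:Tarski}
Let $M$ be transitive, and let $U$ and $A$ be as in Definition \ref{D:ground}. Suppose that $M$ defines an unbounded class $C$ of ordinals such that
\[\langle U\cap V_\alpha,\in,A\cap V_\alpha\rangle\prec\langle U,\in,A\rangle\quad\text{for all }\alpha\in C.\]
Then $M$ is not generic over $\langle U,A\rangle$.
\end{Lemma}

\begin{proof}
Let $S$ be the satisfaction relation of $\langle U,\in,A\rangle$. A formula with parameters holds in this structure exactly when it holds in its restrictions to all large $\alpha\in C$. So $S$ is defined in $\langle M,\in,U,A\rangle$ by some formula $\sigma(x,z)$ with a parameter $z$.

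Suppose $M=U[H]$ generically, and let $\dot z$ name $z$. Some $h\in H$ forces that $\sigma(x,\dot z)$ defines a subclass of $U$ obeying Tarski's recursion for $\langle U,\in,A\rangle$. Only $S$ obeys this recursion. Pass to a universe in which $U$ is countable, so that every condition lies in a generic filter. Every generic containing $h$ interprets the formula as $S$, and hence
\[S=\{x: h\Vdash\sigma(\check x,\dot z)\}.\]
Thus $S$ is definable in $\langle U,\in,A\rangle$, contrary to Tarski's theorem.
\end{proof}

The second lemma produces grounds.

\begin{Lemma}\label{L:full}
Let $\kappa$ be inaccessible in $R$. Suppose that $\Q\in R$ has a dense subset of size at most $\kappa$ and forces that $\kappa$ is inaccessible. If $H\subseteq\Q$ is $R$-generic, then $\fM(R[H])$ is a full extension of $\fM(R)$.
\end{Lemma}

\begin{proof}
We may assume $\Q\subseteq\kappa$. I claim by induction on rank that each $x\in V_\kappa^{R[H]}$ has a name in $V_\kappa^R$. Fix any name $\dot x$ for $x$. For each element of $x$, choose a name $\tau\in V_\kappa^R$ and some $r\in H$ forcing $\tau\in\dot x$. Since $\kappa$ is inaccessible in $R[H]$, these pairs all lie in one $V_\beta^R$ with $\beta<\kappa$. Then $\{\langle\tau,r\rangle\in V_\beta^R:r\Vdash\tau\in\dot x\}$ names $x$. The same definition with $\beta=\kappa$ gives a class name for any subset of $V_\kappa^{R[H]}$.

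Now let $\langle D_j:j<\mu\rangle\in R$ be dense sets, with $\mu<\kappa$. Every condition has an extension $r$ forcing, for some $\beta<\kappa$, that the generic meets each $D_j\cap\beta$. These sets are then predense below $r$, so $\Q$ is pretame. It preserves Power Set because $\kappa$ remains inaccessible.
\end{proof}

A forcing has a \emph{closure point} if, for some regular $\delta$, it factors as a nontrivial set forcing of size less than $\delta$ followed by ${<}\delta$-closed forcing. I will use the following result, which is also proved in \cite[Chapter 2]{Rei}.

\begin{Fact}[Hamkins \cite{Ham}]\label{F:approx}
If $W[G]$ is an extension of $W$ by such a forcing, then the pair has the \emph{$\delta$ approximation property}: whenever $X\in W[G]$ is a subset of $W$, and $X\cap a\in W$ for all $a\in W$ of size less than $\delta$, we have $X\in W$.
\end{Fact}

\section{The iteration}\label{S:iteration}

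Work in a model $N$ of $\ZFC$ with an inaccessible cardinal $\kappa$. Fix $\theta<\kappa$ and posets $\B^0,\B^1\in V_\theta$. Let $\langle\lambda_\nu:\nu<\kappa\rangle$ enumerate the $\beth$-fixed points between $\theta$ and $\kappa$, and put $\kappa_\nu=\lambda_{\nu+1}^+$. Let $\mathcal K$ be the set of club subsets of $\kappa$ in $N$. Let $\mathbb A$ be the poset consisting of a top element and, below it, the members of $\mathcal K$ as pairwise incompatible atoms.

For $i<2$, I define an iteration $\P^i$ of length $\kappa$, with initial segments $P^i_\gamma$. It begins with $P^i_0=\B^i$. It takes inverse limits at all limit stages below $\kappa$, and the direct limit at $\kappa$. The stages $\nu=2\xi+i$ are \emph{active}, and all others are trivial. At an active stage we force with $\mathbb A\times R_\nu$. The first factor selects a club $e^i(\nu)\in\mathcal K$. The second factor, computed in the extension by $P^i_\nu$, is
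\[
R_\nu=\begin{cases}
\Add\big(\kappa_\nu,(2^{\kappa_\nu})^{++}\big)&\text{if }\xi\in e^i(\eta)\text{ for all active }\eta<\xi,\\
\Coll\big(\kappa_\nu^+,2^{\kappa_\nu}\big)&\text{otherwise.}
\end{cases}
\]
In the first case $R_\nu$ has the $(2^{\kappa_\nu})^+$-c.c.\ and forces $2^{\kappa_\nu}>\kappa_\nu^+$. In the second it forces $2^{\kappa_\nu}=\kappa_\nu^+$. So the iteration codes into the continuum function the diagonal intersection
\[C^i=\{\xi<\kappa:\xi\in e^i(\eta)\text{ for all active }\eta<\xi\}.\]

A condition specifies $e^i(\nu)$ by a name, so the selected clubs depend on the earlier generic. This dependence is what will keep $C^i$ out of the inner models. Call $p\in P^i_\gamma$ \emph{decided} if, for each active $\nu<\gamma$, the condition $p\res\nu$ forces the first coordinate of $p(\nu)$ to be an atom. Decided conditions are dense, since the top element can always be replaced by the club $\kappa$. Conditions are counted up to equivalence, where two are equivalent if each extends the other.

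\begin{Lemma}\label{L:size}
Let $\gamma<\kappa$, and let $p\in P^i_\gamma$ be decided.
\begin{enumerate}
\item There are fewer than $\lambda_{\gamma+1}$ conditions of $P^i_\gamma$ below $p$.
\item Below $p$, the poset $\P^i$ is equivalent to $P^i_\gamma*\dot T^i_\gamma$, where $\dot T^i_\gamma$ is forced to be ${<}\kappa_\gamma$-closed.
\item $\P^i$ has a dense subset of size at most $2^\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
I prove (1) by induction. If it holds at $\nu$, then $\kappa_\nu$ remains regular after $P^i_\nu$. Moreover $R_\nu$ is atomless and ${<}\kappa_\nu$-closed, and its size is bounded below $\lambda_{\nu+2}$. Below $p$ the coordinate in $\mathbb A$ is fixed, and up to forced equality there are fewer than $\lambda_{\nu+2}$ names for elements of $R_\nu$. This handles successor stages. At a limit $\gamma$, a condition is determined up to equivalence by its restrictions, so there are at most $2^{\lambda_\gamma}<\lambda_{\gamma+1}$ conditions.

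Assertion (2) follows from (1) and the factor lemma \cite[Chapter 21]{Jec}. Each remaining stage is ${<}\kappa_\gamma$-closed, and the only direct limit is taken at the regular cardinal $\kappa$.

For (3), count the decided conditions by the same induction. By (1), below a decided condition of length $\nu$ there are at most $(2^\kappa)^{\lambda_{\nu+1}}=2^\kappa$ names for members of $\mathcal K$. At a limit $\gamma$ the bound is $(2^\kappa)^{|\gamma|}=2^\kappa$. The decided conditions of all lengths $\gamma<\kappa$ form a dense subset of $\P^i$.
\end{proof}

I will force with one of these iterations or with their product. Let $I\subseteq\{0,1\}$ be nonempty, and let $G=\prod_{i\in I}G^i$ be $N$-generic for $\P=\prod_{i\in I}\P^i$. Write $P_\gamma=\prod_{i\in I}P^i_\gamma$, and let $G_\gamma$ be the induced filter on it. By Lemma \ref{L:size}, $N[G_\gamma]$ is an extension of $N$ by forcing of size less than $\lambda_{\gamma+1}$.

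\begin{Lemma}\label{L:extension}\mbox{}
\begin{enumerate}
\item Every sequence of ordinals of length less than $\kappa_\gamma$ in $N[G]$ belongs to $N[G_\gamma]$. Hence $\kappa$ is inaccessible in $N[G]$, and $V_\kappa^{N[G]}=\bigcup_{\gamma<\kappa}V_\kappa^{N[G_\gamma]}$.
\item If $I=\{0\}$, then (1) also holds with $N[G][g]$ in place of $N[G]$, for any $g$ that is $N[G]$-generic for a ${<}\kappa$-closed poset $\mathbb S$ of $N[G_0]$.
\item For $i\in I$, the cardinal $(2^\kappa)^N$ has size $\kappa$ in $N[G^i]$. The set $C^i$ is club in $\kappa$, and each club of $N$ contains a final segment of it.
\item For $i\in I$, the set $C^i$ is definable in $V_\kappa^{N[G]}$ from $\theta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Work below decided conditions of length $\gamma$. For each $i\in I$ consider Laver's term poset, consisting of the $P^i_\gamma$-names for elements of $\dot T^i_\gamma$, ordered by forced extension. It is ${<}\kappa_\gamma$-closed in $N$. The product of $P_\gamma$ with these term posets projects onto $\P$. Since $P_\gamma$ has size less than $\kappa_\gamma$, Easton's lemma \cite[Chapter 15]{Jec} shows that every sequence of ordinals of length less than $\kappa_\gamma$ added by this product is added by $P_\gamma$. This proves (1). For (2), add to the product the term poset of $\B^0$-names for elements of $\mathbb S$, which is also closed in $N$.

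By density, $e^i$ maps onto $\mathcal K$, which has size $(2^\kappa)^N$. If $D=e^i(\eta)$, then $C^i\setminus(\eta+1)\subseteq D$. Since $\kappa$ is regular in $N[G]$, the diagonal intersection $C^i$ is club. This proves (3).

For (4), note that by (1) the models $N[G]$ and $N[G_\nu]$ have the same $V_{\lambda_{\nu+1}+1}$. As $G_\nu$ is small relative to $\lambda_{\nu+1}$, this cardinal remains a $\beth$-fixed point, and its successor remains $\kappa_\nu$. The same holds for $\lambda_0$, since $G_0$ is small relative to it. Limits of fixed points are fixed points, and forcing creates no new ones. So $V_\kappa^{N[G]}$ defines the sequence $\langle\kappa_\nu:\nu<\kappa\rangle$ from $\theta$.

Let $\nu=2\xi+i$. Whether $2^{\kappa_\nu}=\kappa_\nu^+$ holds in $N[G]$ is settled in $N[G_{\nu+1}]$. The other iteration, if present, is trivial at stage $\nu$, so its contribution to $G_{\nu+1}$ has size less than $\lambda_{\nu+1}$ and does not affect this statement. Thus $\xi\in C^i$ if and only if $2^{\kappa_\nu}>\kappa_\nu^+$ in $N[G]$.
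\end{proof}

\section{Inner models and their classes}\label{S:inner}

To verify $\CGA$ one must deal with all inner models at once. This is made possible by a general fact: after small forcing followed by sufficiently closed forcing, any set added by the second step recovers the whole of the first.

\begin{Thm}\label{T:recover}
Let $\delta$ be regular in $N$, and let $h$ be $N$-generic for a complete Boolean algebra $\D$ with $2^{|\D|}<\delta$. Let $N[h][k]$ be a further extension by ${<}\delta$-closed forcing. If $x\in N[h][k]$ is a set of ordinals and $x\notin N[h]$, then $h\in N[x]$.
\end{Thm}

\begin{proof}
Call a set of ordinals \emph{small} if it has size less than $\delta$. By closure, every small set in $N[h][k]$ lies in $N[h]$, and so it is covered by a small set in $N$.

For small $a\in N$ we have $x\cap a\in N[h]$. By the intermediate model theorem \cite[Lemma 15.43]{Jec}, the model $N[x\cap a]$ equals $N[h\cap\D']$ for a complete subalgebra $\D'\in N$ of $\D$. Fewer than $\delta$ models therefore arise in this way. Choose one set $a$ for each of them, and cover the union of the chosen sets by a small $b\in N$. The model
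\[R=N[x\cap b]\]
includes all these models, so it contains $x\cap a$ for every small $a\in N$. Since small sets in $R$ are covered by small sets in $N$, it contains $x\cap a$ for every small $a\in R$ as well.

Suppose $R\neq N[h]$. Then $N[h]$ is an extension of $R$ by nontrivial forcing of size less than $\delta$, so $N[h][k]$ is an extension of $R$ by forcing with a closure point. Fact \ref{F:approx} gives $x\in R\subseteq N[h]$, a contradiction. Hence $N[h]=R\subseteq N[x]$.
\end{proof}

\begin{Cor}\label{C:bounded}
Suppose $N=L$, and let $M=V_\kappa^{L[G^i]}$. Every inner model $U\neq M$ of $M$ is contained in some $L[G^i_\gamma]$. In particular, $U$ is a set-forcing extension of $L_\kappa$, possibly a trivial one.
\end{Cor}

\begin{proof}
Suppose $U\not\subseteq L[G^i_\gamma]$. Since $U$ satisfies Choice, it contains a set of ordinals $x\notin L[G^i_\gamma]$. By Lemma \ref{L:size}, and because $\lambda_{\gamma+1}$ is a strong limit, Theorem \ref{T:recover} applies with $\delta=\kappa_\gamma$. It gives $L[G^i_\gamma]\subseteq L[x]$, and so
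\[V_\kappa^{L[G^i_\gamma]}\subseteq L_\kappa[x]\subseteq U.\]
If this happens for every $\gamma$, then $U=M$ by Lemma \ref{L:extension}. The last assertion follows from the intermediate model theorem.
\end{proof}

I next turn to the predicates that such an inner model may carry. For a single iteration, the following lemma is a consequence of Fact \ref{F:approx}. For the product I adapt Mitchell's proof of that fact \cite{Mit}.

\begin{Lemma}\label{L:amenable}
Let $I$ be arbitrary, and let $A\in N[G]$ be a subset of $V_\kappa^{N[G_\gamma]}$ with $A\cap V_\alpha\in N[G_\gamma]$ for all $\alpha<\kappa$. Then $A\in N[G_\gamma]$.
\end{Lemma}

\begin{proof}
Using a bijection in $N[G_\gamma]$, we may assume $A\subseteq\kappa$. Let $\delta=\kappa_{\gamma+2}$. Below decided conditions, write the conditions of $\P$ as pairs $\langle s,t\rangle$, where $s=\langle s^i:i\in I\rangle\in P_{\gamma+2}$ and each $t^i$ is a $P^i_{\gamma+2}$-name for an element of $\dot T^i_{\gamma+2}$. Write $t'\leq^*t$ if each $t'^i\leq t^i$ is forced. The order $\leq^*$ is ${<}\delta$-closed.

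Suppose toward a contradiction that $\langle s^*,t^*\rangle$, with $s^*$ decided, forces that $\dot A\notin N[\dot G_\gamma]$ and that all proper initial segments of $\dot A$ are in $N[\dot G_\gamma]$.

\smallskip
\emph{Claim. If $s\leq s^*$ and $t\leq^*t^*$, then there are $\alpha<\kappa$, conditions $s_0,s_1\leq s$ with $s_0\res\gamma=s_1\res\gamma$, and $t'\leq^*t$, such that
\[\langle s_0,t'\rangle\Vdash\alpha\notin\dot A\quad\text{and}\quad\langle s_1,t'\rangle\Vdash\alpha\in\dot A.\]}

Let $K\subseteq P_\gamma$ be generic with $s\res\gamma\in K$. Over $N[K]$, the remainder of $\langle s,t\rangle$ cannot decide all statements $\alpha\in\dot A$, for then it would force $\dot A\in N[K]$. So there are $\alpha$ and extensions $\langle s_0,t_0\rangle$, $\langle s_1,t_1\rangle$ of $\langle s,t\rangle$ that force $\alpha\notin\dot A$ and $\alpha\in\dot A$ respectively, and whose restrictions to $\gamma$ lie in $K$. Strengthen these restrictions to a common member of $K$.

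Each iteration is active at one of $\gamma$ and $\gamma+1$, and has an atomless factor there. By strengthening only that coordinate, we can make $s_0^i$ and $s_1^i$ incompatible for each $i\in I$. Let $t'^i$ be the name equal to $t_0^i$ below $s_0^i$, to $t_1^i$ below $s_1^i$, and to $t^i$ elsewhere. This proves the claim.

\smallskip
There are fewer than $\delta$ conditions $s\leq s^*$. Apply the claim to each in turn, building a $\leq^*$-descending sequence, and let $t^\infty$ be a lower bound. Let $\beta<\kappa$ exceed all the ordinals $\alpha$ obtained. Some $\langle s,t\rangle\leq\langle s^*,t^\infty\rangle$ forces $\dot A\cap\beta=\dot z$ for a $P_\gamma$-name $\dot z$. Take the $\alpha,s_0,s_1$ assigned to this $s$. Then $\langle s_0,t\rangle$ forces $\alpha\notin\dot z$, and $\langle s_1,t\rangle$ forces $\alpha\in\dot z$. Since $\dot z$ is a $P_\gamma$-name, the common restriction of $s_0$ and $s_1$ to $\gamma$ forces both statements. This is a contradiction.
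\end{proof}

The next lemma combines these results in the form needed for all the applications.

\begin{Lemma}\label{L:noground}
Let $J\subseteq I$ be nonempty, and let $M'$ be the $V_\kappa$ of $N[\prod_{j\in J}G^j]$. Let $U$ be an inner model of $M'$ with $U\subseteq N[G_\gamma]$ for some $\gamma<\kappa$. If $U,A\in N[G]$, then $M'$ is not generic over $\langle U,A\rangle$.
\end{Lemma}

\begin{proof}
We may assume that $\langle U,\in,A\rangle$ satisfies $\ZFC$. Then $U\cap V_\alpha$ and $A\cap V_\alpha$ belong to $U$ for all $\alpha<\kappa$, so $U,A\in N[G_\gamma]$ by Lemma \ref{L:amenable}. Since $\kappa$ is inaccessible in $N[G_\gamma]$, that model has a club of $\alpha<\kappa$ for which
\[\langle U\cap V_\alpha,\in,A\cap V_\alpha\rangle\prec\langle U,\in,A\rangle.\]
As $N[G_\gamma]$ is an extension of $N$ by forcing of size less than $\kappa$, this club includes a club of $N$. Fix $j\in J$. By Lemma \ref{L:extension}, the club includes a final segment of $C^j$, and this final segment is definable in $M'$. Now apply Lemma \ref{L:Tarski}.
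\end{proof}

\section{Models of the class Ground Axiom}\label{S:CGA}

\begin{Thm}\label{T:CGA}
Let $\kappa$ be inaccessible in $L$, let $\B\in L_\kappa$ be any poset, and let $\theta<\kappa$. There is a generic extension $L[G]$, in which $\kappa$ is inaccessible, such that $\fM(L[G])$ satisfies $\KM+\CGA+V\neq L$. Moreover $V_\theta^{L[G]}=V_\theta^{L[G_0]}$, where $G_0$ is $L$-generic for $\B$.
\end{Thm}

\begin{proof}
Increase $\theta$ so that $\B\in V_\theta$, and take $N=L$, $\B^0=\B$ and $I=\{0\}$. By Lemma \ref{L:extension}, $\kappa$ remains inaccessible and nothing is added to $V_\theta$ after $G_0$. The iteration adds bounded subsets of $\kappa$, so $M=V_\kappa^{L[G]}$ differs from $L_\kappa$. By Corollary \ref{C:bounded}, every proper inner model of $M$ is contained in some $L[G_\gamma]$. By Lemma \ref{L:noground}, no such model is a class ground.
\end{proof}

\begin{Cor}\label{C:Sigma2}
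Let $\kappa$ be inaccessible in $L$. Every $\Sigma_2$ assertion that can be forced over $L_\kappa$ by set forcing holds in a model of $\KM+\CGA$. In particular, $\CGA$ is consistent with $\neg\CH$ and with Martin's Axiom${}+\neg\CH$, and the answer to Test Question 1 is negative.
\end{Cor}

\begin{proof}
Choose $\B$ and $\theta$ so that $\B$ forces $\theta$ to be a $\beth$-fixed point and the assertion to hold in $V_\theta$. In the model of Theorem \ref{T:CGA}, this $V_\theta$ is a $\Sigma_1$-elementary substructure of the universe.
\end{proof}

The corollary cannot be extended to $\Sigma_3$ assertions, since $\neg\GA$ is one.

\section{The class axioms are not first-order expressible}\label{S:express}

The next theorem shows that no property of the universe of sets, first-order or otherwise, is equivalent to either axiom.

\begin{Thm}\label{T:express}
Suppose there is an inaccessible cardinal in $L$. In a generic extension of $L$ there are transitive models $\langle M,\cM_0\rangle$ and $\langle M,\cM_1\rangle$ of $\KM$, having the same sets, such that:
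\begin{enumerate}
\item $\langle M,\cM_0\rangle$ satisfies $\CGA$, and hence $\CBA$;
\item $\langle M,\cM_1\rangle$ is a full extension of a proper inner model by a class forcing with a closure point;
\item $\langle M,\cM_1\rangle$ has no class bedrock.
\end{enumerate}
Thus the answer to Test Question 2 is negative, and $\CGA$ remains inexpressible when it is restricted to forcing with a closure point.
\end{Thm}

\begin{proof}
Let $G$ be as in Theorem \ref{T:CGA}, with $\B$ the forcing to add a Cohen real, and put $\langle M,\cM_0\rangle=\fM(L[G])$. This gives (1). Let $g$ be $L[G]$-generic for $\mathbb S=\Coll(\kappa,2^\kappa)$ as computed in $L[G_0]$. By Lemma \ref{L:extension}(2), $\kappa$ is inaccessible in $L[G][g]$, and $V_\kappa$ is still $M$. Put $\langle M,\cM_1\rangle=\fM(L[G][g])$.

For (2), let $T\in L[G_0]$ be the part of the iteration after $\B$. The model $L[G][g]$ is an extension of $L[G_0][g]$ by $T$. In $L[G_0][g]$ this poset has a dense subset of size $\kappa$, by Lemma \ref{L:size}(3), and it forces that $\kappa$ is inaccessible. By Lemma \ref{L:full}, $\langle M,\cM_1\rangle$ is a full extension of $\fM(L[G_0][g])$. The sets of this ground are $L_\kappa[G_0]\neq M$.

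Below a decided condition in $G$, the poset $T$ factors as $R_0*\dot T^0_1$. The first factor is nontrivial and has size less than $\kappa_1$. The second is ${<}\kappa_1$-closed in $L[G_1]$. It remains so in $L[G_1][g]$, because $g$ adds no sequences of length less than $\kappa_1$. So $T$ has a closure point over $L[G_0][g]$.

For (3), I first show that $L_\kappa$ is not a class ground of $\langle M,\cM_1\rangle$. The model $L[G][g]$ is obtained from $L$ by Cohen forcing followed by $T\times\mathbb S$, which is ${<}\kappa_0$-closed in $L[G_0]$. By Fact \ref{F:approx}, every class in $\cM_1$ that is amenable to $L_\kappa$ belongs to $L$. By Lemma \ref{L:noground}, $M$ is not generic over $L_\kappa$ with any such predicate.

Now let $U$ be a class ground of $\langle M,\cM_1\rangle$. If $U=M$, then $U$ is not a bedrock, by (2). Otherwise, Corollary \ref{C:bounded} and the previous paragraph show that $U$ is a nontrivial set-forcing extension of $L_\kappa$. Then $U$ fails even $\GA$, so again it is not a bedrock.
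\end{proof}

In $L[G]$ the poset $\mathbb S$ has size $\kappa$, by Lemma \ref{L:extension}(3). So $\langle M,\cM_1\rangle$ is itself a full extension of $\langle M,\cM_0\rangle$. The class Ground Axiom can therefore be destroyed by tame forcing that adds no sets. Part (3) does depend on the convention that a bedrock is tested with all the classes amenable to it.

One may also read the question in $\ZFC$ alone, requiring, as in \cite{HR}, that the forcing be definable in the ground with no added predicate. The answer is the same, and no large cardinal is needed.

\begin{Thm}\label{T:ZFC}
If $\ZFC$ is consistent, then there is no sentence that holds in a model $M$ of $\ZFC$ exactly when $M$ is not generic over $\langle U,\emptyset\rangle$ for any inner model $U\neq M$.
\end{Thm}

\begin{proof}
Suppose $\sigma$ is such a sentence, and fix a countable $N\models\ZFC+V=L$. For $n<\omega$, let $Y_n$ be the class of ordinals that codes, through the canonical well-order, satisfaction in $N$ for the formulas with G\"odel number less than $n$. This class is definable in $N$.

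Carry out the iteration of Section \ref{S:iteration} over $N$ with the following changes. It has length Ord, with $\theta=\omega$ and trivial initial forcing. All stages are active, the factors $\mathbb A$ are omitted, and the first case of $R_\nu$ is used exactly when $\nu\in Y_n$. This is a definable progressively closed iteration, so the extension $M_n$ satisfies $\ZFC$ \cite[Appendix]{Rei}. It is generic over $N$, so it satisfies $\neg\sigma$. It also satisfies the following two sentences.
\begin{itemize}
\item[$(*)$] For every $\alpha$ there is $h$, set generic over $L$, such that each set of ordinals $x$ satisfies $x\in L[h]$ or $V_\alpha\subseteq L[x]$.
\item[$(*)_n$] The class $Y=\{\nu:2^{\kappa_\nu}>\kappa_\nu^+\}$ codes a relation obeying Tarski's recursion over $L$ for formulas with number less than $n$.
\end{itemize}
The first follows from Theorem \ref{T:recover}, since each $x$ is added by an initial segment of the iteration. The second follows as in Lemma \ref{L:extension}(4). By compactness there is a countable $\omega$-nonstandard model $M$ of $\ZFC+\neg\sigma+(*)$ satisfying $(*)_n$ for all $n<\omega$. Since $\sigma$ fails, $M=U[H]$ is generic over $\langle U,\emptyset\rangle$ for some inner model $U\neq M$.

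Choose $\alpha$ with $V_\alpha^M\not\subseteq U$, and take $h$ as in $(*)$. Every set of ordinals $x\in U$ has $L[x]\subseteq U$, so it belongs to $L[h]$. By the intermediate model theorem, $U=L[h']$ for some $h'$ that is set generic over $L$. In particular, $U$ is definable in $M$.

The class $Y$ gives truth in $L$ correctly for all standard formulas. From $Y$ and $h'$, using the set-forcing relation of $L$, the model $M$ therefore defines a relation $\rho$ that gives truth in $U$ correctly for all standard formulas. By overspill, $\rho$ obeys Tarski's recursion over $U$ for all formulas with number below some nonstandard $m$. Some $r\in H$ forces this. In every generic extension of $U$ containing $r$, an external induction shows that $\rho$ is correct for standard formulas. Hence, for each standard $\varphi$ and $a\in U$,
\[U\models\varphi[a]\quad\text{if and only if}\quad r\Vdash\rho(\varphi,\check a).\]
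The right side is definable in $U$, contrary to Tarski's theorem.
\end{proof}

\section{Class bedrock is not unique}\label{S:bedrock}

I now force with both iterations at once. Each collapses the other to size $\kappa$, and so turns it into a class forcing. Neither can be replaced by a class forcing over the model they have in common.

\begin{Thm}\label{T:directed}
Let $\kappa$ be inaccessible in an arbitrary model $N$ of $\ZFC$, and let $\theta<\kappa$. There is a generic extension $N[G]$, with the same $V_\theta$ and with $\kappa$ inaccessible, such that $\fM(N[G])$ has two full grounds $W_0$ and $W_1$ whose intersection contains no class ground.
\end{Thm}

\begin{proof}
Take $I=\{0,1\}$ with $\B^0$ and $\B^1$ trivial, and put $W_i=V_\kappa^{N[G^i]}$. By Lemmas \ref{L:size}(3) and \ref{L:extension}(3), the poset $\P^{1-i}$ has a dense subset of size $\kappa$ in $N[G^i]$. By Lemma \ref{L:extension}(1), it forces there that $\kappa$ is inaccessible. So $\fM(N[G])$ is a full extension of $\fM(N[G^i])$, by Lemma \ref{L:full}.

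Since $G^0$ and $G^1$ are mutually generic, $W_0\cap W_1=V_\kappa^N$. By Lemma \ref{L:noground}, no inner model contained in $N$ is a class ground of $\fM(N[G])$.
\end{proof}

Thus the failure of directedness is compatible with every large cardinal hypothesis that is witnessed in a rank initial segment of the universe. Over $L$, the two grounds are bedrocks.

\begin{Thm}\label{T:bedrock}
Suppose $\kappa$ is inaccessible in $L$. There is a generic extension $L[G]$ such that the $\KM$ model $\fM(L[G])$ has two class bedrocks $W_0$ and $W_1$, where $W_0\models\CH$ and $W_1\models\neg\CH$. Both are full grounds, and neither properly contains a class ground of $\fM(L[G])$. Thus the answer to Test Question 3 is negative.
\end{Thm}

\begin{proof}
Take $N=L$ and $I=\{0,1\}$, with $\B^0$ trivial and $\B^1=\Add(\omega,\omega_2)$, and choose $\theta<\kappa$ with $\B^1\in V_\theta$. Put $\langle M,\cM\rangle=\fM(L[G])$ and $W_i=V_\kappa^{L[G^i]}$. Then $\CH$ holds in $W_0$ and fails in $W_1$. Each $W_i$ is a full ground, by the argument of Theorem \ref{T:directed}.

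Let $U\in\cM$ be a proper inner model of $W_i$, and let $A\in\cM$. By Corollary \ref{C:bounded}, $U\subseteq L[G^i_\gamma]\subseteq L[G_\gamma]$ for some $\gamma$. Lemma \ref{L:noground} with $J=\{i\}$ shows that $W_i$ is not generic over $\langle U,A\rangle$. So $\langle W_i,\cM\res W_i\rangle$ satisfies $\CGA$, and $W_i$ is a class bedrock. The same lemma with $J=I$ shows that $M$ is not generic over $\langle U,A\rangle$ either.
\end{proof}

As in Corollary \ref{C:Sigma2}, one may replace $\CH$ and $\neg\CH$ by any two $\Sigma_2$ assertions forceable over $L_\kappa$. Each $W_i$ also satisfies $\CGA$ with the classes of $L[G^i]$, by Theorem \ref{T:CGA}, whose proof applies to either iteration. So this result does not depend on which of these two systems of classes a bedrock is given.

\section{Open Questions}

The sentence $V=L$ guarantees $\CGA$ whatever classes are present. Theorem \ref{T:express} shows that the first-order theory of the model in Theorem \ref{T:CGA} need not do so.

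\begin{Question}
Is there a consistent first-order extension of $\ZFC+V\neq L$ such that every model of G\"odel--Bernays set theory whose sets satisfy it is a model of $\CGA$?
\end{Question}

The class forcings that lead from the grounds in Section \ref{S:bedrock} to the universe have antichains of size $\kappa$. Some part of Usuba's theorem may survive when such antichains are excluded.

\begin{Question}
In $\KM$, must two full grounds given by Ord-c.c.\ forcing contain a common class ground? Must two class bedrocks of this kind coincide?
\end{Question}

\begin{thebibliography}{GHHSW20}

\bibitem[Ant15]{Ant} C. Antos, \emph{Class forcing in class theory}, arXiv:1503.00116.

\bibitem[Fri94]{Fri94} S. D. Friedman, \emph{The genericity conjecture}, J. Symbolic Logic 59 (1994), 606--614.

\bibitem[Fri00]{Fri00} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem[Fri12]{Fri12} S. D. Friedman, \emph{The stable core}, Bull. Symbolic Logic 18 (2012), 261--267.

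\bibitem[GHHSW20]{GHHSW} V. Gitman, J. D. Hamkins, P. Holy, P. Schlicht and K. Williams, \emph{The exact strength of the class forcing theorem}, J. Symbolic Logic 85 (2020); arXiv:1707.03700.

\bibitem[Ham03]{Ham} J. D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. 180 (2003), 257--277.

\bibitem[HR17]{HR} J. D. Hamkins and J. Reitz, \emph{The set-theoretic universe $V$ is not necessarily a class-forcing extension of HOD}, arXiv:1709.06062.

\bibitem[HRW08]{HRW} J. D. Hamkins, J. Reitz and W. H. Woodin, \emph{The ground axiom is consistent with $V\neq$ HOD}, Proc. Amer. Math. Soc. 136 (2008), 2943--2949.

\bibitem[Jec03]{Jec} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[Mit06]{Mit} W. J. Mitchell, \emph{On the Hamkins approximation property}, Ann. Pure Appl. Logic 144 (2006), 126--129.

\bibitem[Rei06]{Rei} J. Reitz, \emph{The Ground Axiom}, Ph.D. dissertation, City University of New York, 2006; arXiv:math/0609064.

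\bibitem[Sta97]{Sta} M. C. Stanley, \emph{A non-generic real incompatible with $0^\#$}, Ann. Pure Appl. Logic 85 (1997), 157--192.

\bibitem[Usu17]{Usu} T. Usuba, \emph{The downward directed grounds hypothesis and very large cardinals}, J. Math. Log. 17 (2017); arXiv:1707.05132.

\end{thebibliography}

\end{document}
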